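\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\Sph{{\mathbb S}}
\def\cV{{\mathcal V}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cT{{\mathcal T}}
\def\ve{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\supp{\operatorname{supp}}
\def\proj{\operatorname{proj}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[A Carleson theorem in several variables]
{A Carleson theorem for orthogonal polynomials in several variables
with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is not known whether the spherical harmonic expansion of an $L^2$ function
converges almost everywhere. We show that it does if the basis is generic and
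the terms are listed by degree only up to a factor $1+\ve$. The same is true
of the orthogonal polynomials of every compactly supported weight on $\RR^d$
or on the sphere $\Sph^d$, $d\ge2$, with no regularity assumption. In this
generality $1+\ve$ cannot be replaced by $1+o(1)$. For spherical harmonics and
for Jacobi weights on the ball and the simplex we also obtain the $L^2$
maximal inequality, with a constant independent of the dimension and of the
weight.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

One of the first questions about an orthonormal basis is whether it is a
\emph{convergence system}, that is, whether the expansion of every $L^2$
function converges almost everywhere. By the theorem of Carleson \cite{Ca}
the trigonometric system has this property, and the Jacobi polynomials on
$[-1,1]$ inherit it \cite{Ba}. Fefferman \cite{F1}, Sj\"olin \cite{Sj} and
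Tevzadze \cite{Te} extended it to cubic partial sums on the torus. Their
arguments rest on the product structure of the characters, which is not
available on the sphere, the ball or the simplex. On those domains good
pointwise behavior is usually obtained by changing the expansion. One applies
a summation method \cite{DX,Xu}, or one smooths the coefficients of the
reproducing kernel and passes to localized frames, as Petrushev and Xu
\cite{PX} did for Jacobi weights on the interval.

Our aim is to obtain almost everywhere convergence from the orthogonal
polynomials themselves, without smoothing and for all weights.

Let $X$ be either $\RR^d$ or the unit sphere $\Sph^d\subset\RR^{d+1}$, with
Lebesgue or surface measure $dx$. Let
\begin{equation}\label{def.mu}
d\mu=w\,dx+d\mu_s
\end{equation}
be a finite positive Borel measure on $X$ with compact support, where $\mu_s$
is singular and $w>0$ on a set of positive measure. Denote by $\Pi_n$ the
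space of restrictions to $X$ of real polynomials of degree at most $n$. These
spaces embed in $L^2(\mu)$ and their union is dense. The orthogonal
polynomials of degree $n$ form the space $\cV_n:=\Pi_n\ominus\Pi_{n-1}$, of
dimension
$$
r_n=\binom{n+d-1}{d-1}\quad\mbox{on $\RR^d$},\qquad
r_n=\binom{n+d-1}{d-1}+\binom{n+d-2}{d-1}\quad\mbox{on $\Sph^d$}.
$$
For the surface measure they are the spherical harmonics. We write $\proj_n$
and $S_n$ for the orthogonal projectors onto $\cV_n$ and $\Pi_n$. A choice of
orthonormal bases $\{P_{n,k}\}_{k=1}^{r_n}$ of the spaces $\cV_n$ gives the
expansion
\begin{equation}\label{expansion}
f\sim\sum_{n,k}\langle f,P_{n,k}\rangle P_{n,k}.
\end{equation}
``Almost every choice of the bases'' refers to the product of the Haar
measures of the groups $O(r_n)$, as in \cite{Ze}.

Our main result (Theorem~\ref{t:main}) is the following. Let $d\ge2$ and
$\ve>0$. There is an explicit enumeration of the pairs $(n,k)$, independent of
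$\mu$, such that
\begin{equation}\label{graded}
n\le(1+\ve)n'\quad\mbox{whenever $(n,k)$ precedes $(n',k')$,}
\end{equation}
and such that, for almost every choice of the bases,
\begin{equation}\label{main}
f(x)=\sum_{n,k}\langle f,P_{n,k}\rangle P_{n,k}(x)
\quad\mbox{a.e. on $\{w>0\}$, for all $f\in L^2(\mu)$.}
\end{equation}
The exceptional set of bases does not depend on $f$. Thus every compactly
supported weight in two or more variables has a basis of orthogonal
polynomials which is a convergence system. Nothing is assumed about the shape
of the support or about the size of $w$.

For spherical harmonics and for Jacobi weights on the ball and the simplex,
the bases can be chosen so that the supremum $S^*f$ of the moduli of the
partial sums satisfies
\begin{equation}\label{max-intro}
\|S^*f\|_{L^2(\mu)}\le c\log(2/\ve)\,\|f\|_{L^2(\mu)},\qquad 0<\ve\le1,
\end{equation}
with an absolute constant $c$ (Theorem~\ref{t:max}). We also show that the
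freedom allowed by \eqref{graded} is needed. If $\ve$ is replaced by any
sequence tending to zero, then for some continuous perturbation of the
Chebyshev weight on the cube no choice of bases and no enumeration gives a
convergence system (Theorem~\ref{t:sharp}).

To our knowledge no complete convergence system of spherical harmonics was
known before, in any order, even on $\Sph^2$. The known results on the sums
$S_nf$ assume some smoothness of $f$; see \cite{Me} and the discussion in
\cite{Zh}. Moreover, Zhang \cite{Zh} has recently shown that eigenfunction
expansions of $L^2$ functions on closed manifolds may diverge on a set of
positive measure. Nor can one appeal to a general rearrangement principle,
since Lewko \cite{Le} has constructed an orthonormal system which is not a
convergence system in any order.

The proof of \eqref{main} has two parts. The first is that $S_{2^j}f\to f$
a.e. on $\{w>0\}$ for every measure \eqref{def.mu}. This is equivalent to
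Ces\`aro summability, which is classically derived from bounds for the
Christoffel function or from explicit formulas for the kernel
\cite{Al,MNT,Xu}. We use instead a localized polynomial kernel together with a
Bernstein inequality on measurable sets. The second part is a maximal
inequality inside each band of comparable degrees. The idea of improving a
finite orthonormal system by an orthogonal transformation goes back to
Olevskii \cite{Ol}, and random transformations were used for this purpose by
Bourgain \cite{Bo} and by A.~and M.~Lewko \cite{LL}. Those transformations act
on the whole span, so they would mix different degrees. We show that it is
enough to rotate each $\cV_n$ separately and to interleave the resulting
bases.

We do not settle the convergence of $S_nf$ itself on the sphere, which is the
case $\ve=0$ of \eqref{graded}. Also, our bases are generic rather than
explicit.

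The dyadic partial sums are treated in \S\ref{dyadic} and the random rotations
in \S\ref{random}, first in a sparse case and then in general. These results
are combined in \S\ref{systems}, and \S\ref{sharp} contains the
counterexample.

The letter $c$ stands for positive constants which may change from line to
line, and we write $A\sim B$ if $A/B$ lies between two such constants. In
\S\S\ref{dyadic}--\ref{systems}, $L^2(\mu)$ is the real space and $\|\cdot\|$
is its norm. After a dilation we may assume that $|x|\le1$ on $\supp\mu$.

\section{Dyadic partial sums for arbitrary weights}\label{dyadic}

\subsection{A Bernstein inequality on measurable sets}

In one variable, inequalities of the following type go back to Privalov; see
\cite{To} for their relation to the equilibrium measure. We need a version in
several variables whose exceptional set does not depend on the polynomial.

\begin{prop}\label{p:bernstein}
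Let $E\subset\{x\in X:|x|\le1\}$ be compact. For almost every $x\in E$ there
are constants $c(x),\rho(x)>0$ such that
\begin{equation}\label{bernstein}
|P(y)-P(x)|\le c(x)\,n\,|y-x|\max_E|P|
\end{equation}
for all $n\ge1$, $P\in\Pi_n$, and $y\in X$ with $|y-x|\le\rho(x)/n$.
\end{prop}

\begin{proof}
Let $\TT:=\RR/2\pi\mathbb Z$, and let $\cT_n$ be the space of complex
trigonometric polynomials of degree at most $n$ in each variable. We begin
with one variable.

\begin{lem}\label{l:one}
Let $F\subset\TT$ be compact. For almost every $\theta\in F$ there is a
constant $c(\theta)$ such that $|T(\theta+z)|\le c(\theta)\max_F|T|$ for all
$n\ge1$, $T\in\cT_n$, and complex $z$ with $|z|\le1/n$.
\end{lem}

\begin{proof}
We may assume that $F$ has positive measure. Let $\omega$ be the equilibrium
measure of $\{e^{it}:t\in F\}$, regarded as a measure on $\TT$, and let
$\gamma>0$ be the capacity of this set. Put
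$$
G(z):=\int\log\Big|2\sin\frac{z-t}{2}\Big|\,d\omega(t)-\log\gamma .
$$
By Frostman's theorem, $G\ge0$ on $\RR$ and $G=0$ a.e. on $F$. The
Bernstein--Walsh inequality, applied to $e^{inz}T(z)$ as a polynomial of degree
at most $2n$ in $e^{iz}$, gives
\begin{equation}\label{BW}
|T(z)|\le e^{2nG(z)}\max_F|T|;
\end{equation}
see \cite[Theorems 3.3.4 and 5.5.7]{Ra}. Since
$|\sin(u+iv)|^2=\sin^2u+\sinh^2v$, the function $G(u+iv)$ is even in $v$ and
increases with $|v|$. In particular, it is nonnegative and harmonic in the
upper half-plane.

For almost every $\theta\in F$ we have $G(\theta)=0$ and
$\omega([\theta-r,\theta+r])\le Ar$ for all $r>0$, with some
$A=A(\theta)<\infty$. For such $\theta$ and $0<h\le1$,
$$
G(\theta+ih)=\frac12\int\log\Big(1+\frac{\sinh^2(h/2)}
{\sin^2((\theta-t)/2)}\Big)d\omega(t)
\le cA\int_0^\infty\log\Big(1+\frac{ch^2}{s^2}\Big)ds\le cAh .
$$
If $|u|,|v|\le h$, monotonicity and Harnack's inequality yield
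$$
G(\theta+u+iv)\le G(\theta+u+ih)\le c\,G(\theta+ih)\le cAh .
$$
Taking $h=1/n$ and using \eqref{BW}, we obtain the lemma.
\end{proof}

Now let $F\subset\TT^d$ be compact and $1\le l\le d$. Denote by
$A_l(F;\theta)$ the supremum of $|T(\theta+ze_l)|$ over all $n\ge1$, complex
$|z|\le1/n$, and $T\in\cT_n$ with $|T|\le1$ on $F$. This function of $\theta$
is lower semicontinuous. By Lemma~\ref{l:one} and Fubini's theorem it is
finite a.e. on $F$. Hence there are compact sets
$F=F_0\supset F_1\supset\dots\supset F_d$, with $F\setminus F_d$ of arbitrarily
small measure, such that $A_l(F_{l-1};\cdot)$ is bounded on $F_l$.

The space $\cT_n$ is invariant under complex translations. Shifting one
variable at a time, we therefore get
$$
|T(\theta+z)|\le c\max_F|T|,\qquad \theta\in F_d,\quad
|z_1|,\dots,|z_d|\le1/n,\quad T\in\cT_n .
$$
Cauchy's estimates now show that, for almost every $\theta\in F$,
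\begin{equation}\label{bern-trig}
|T(\theta')-T(\theta)|\le c(\theta)\,n|\theta'-\theta|\max_F|T|,
\qquad|\theta'-\theta|\le\frac1{2n},\quad T\in\cT_n,\quad n\ge1 .
\end{equation}

Finally, define $\Phi:\TT^d\to X$ by
$\Phi(\theta):=(\cos\theta_1,\dots,\cos\theta_d)$ if $X=\RR^d$, and by the
usual spherical coordinates if $X=\Sph^d$. Then $E\subset\Phi(\TT^d)$, and
$P\circ\Phi\in\cT_n$ for $P\in\Pi_n$. The map $\Phi$ takes null sets to null
sets and is a local diffeomorphism outside a null set. So almost every
$x\in E$ has a preimage $\theta$ near which $\Phi$ is a diffeomorphism and at
which \eqref{bern-trig} holds with $F=\Phi^{-1}(E)$. This gives
\eqref{bernstein}.
\end{proof}

\subsection{The convergence of \boldmath $S_{2^j}f$}

\begin{thm}\label{t:dyadic}
Let $\mu$ be as in \eqref{def.mu} and $f\in L^2(\mu)$. Then
$S_{2^j}f(x)\to f(x)$ as $j\to\infty$ for almost every $x$ with $w(x)>0$.
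\end{thm}

\begin{proof}
Put $\Delta_0:=S_1f$ and $\Delta_i:=S_{2^i}f-S_{2^{i-1}}f$ for $i\ge1$. Then
$\Delta_i\in\Pi_{2^i}$ and $\sum_i\|\Delta_i\|^2=\|f\|^2$. The centered maximal
operator
$$
Mg(x):=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g|\,d\mu
$$
over Euclidean balls is bounded on $L^2(\mu)$ \cite[Theorem 2.19]{Ma}.
Consequently $\Delta_i\to0$ and $M\Delta_i\to0$ $\mu$-a.e., and hence a.e. on
$\{w>0\}$.

By Egorov's theorem it suffices to prove convergence a.e. on a compact set
$E\subset\{w>0\}\cap\supp\mu$ for which $\eta_i:=\max_E|\Delta_i|\to0$. By
Proposition~\ref{p:bernstein} and the differentiation theorems
\cite[Chapter 2]{Ma}, almost every $x\in E$ has the following properties:
\eqref{bernstein} holds, $M\Delta_i(x)\to0$, $x$ is a Lebesgue point of $f$
with respect to $\mu$, and
\begin{equation}\label{balls}
\mu(B(x,r))\sim r^d,\qquad0<r\le2 .
\end{equation}
Fix such an $x$. The constants below may depend on it.

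For $n\ge1$ let $m:=\lfloor n/(2d+4)\rfloor+1$ and define the Jackson kernel
$$
K_n(y):=\gamma_n\Big(\frac{\sin(m\vartheta/2)}{m\sin(\vartheta/2)}\Big)^{2d+4},
\qquad\cos\vartheta=1-\tfrac12|x-y|^2,
$$
where $\gamma_n$ is chosen so that $\int K_n\,d\mu=1$. Then $K_n\in\Pi_n$.
Since $K_n\ge c\gamma_n$ on $B(x,1/n)$, \eqref{balls} gives
$\gamma_n\le cn^d$. Thus
\begin{equation}\label{K-loc}
0\le K_n(y)\le\frac{cn^d}{(1+n|x-y|)^{d+2}},\qquad y\in\supp\mu .
\end{equation}
Splitting the integrals into dyadic annuli about $x$ and using
\eqref{balls}--\eqref{K-loc}, we find that $\int fK_n\,d\mu\to f(x)$ and that,
for every $g$,
\begin{equation}\label{K-moment}
\int|y-x|\,|g(y)|K_n(y)\,d\mu(y)\le cn^{-1}Mg(x).
\end{equation}

We next note that
$$
|\Delta_i(y)-\Delta_i(x)|\le c2^i|y-x|\big(\eta_i+|\Delta_i(y)|\big),
\qquad y\in\supp\mu .
$$
For $|y-x|\le\rho(x)2^{-i}$ this follows from \eqref{bernstein}, and otherwise
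from $|\Delta_i(x)|\le\eta_i$. Take $n=2^j$. Since $K_n\in\Pi_n$, we have
$\int fK_n\,d\mu=\int(S_nf)K_n\,d\mu$. Therefore, by \eqref{K-moment},
\begin{align*}
\Big|\int fK_n\,d\mu-S_nf(x)\Big|
&\le\sum_{i=0}^j\int|\Delta_i(y)-\Delta_i(x)|K_n(y)\,d\mu(y)\\
&\le c\sum_{i=0}^j2^{i-j}\big(\eta_i+M\Delta_i(x)\big).
\end{align*}
The last sum tends to zero as $j\to\infty$, which proves the theorem.
\end{proof}

\noindent
{\em Remark.}
By the theorems of Kaczmarz and Zygmund on general orthogonal series
\cite[Chapter II]{Al}, it follows that $\sum_n\proj_nf$ is $(C,\delta)$
summable to $f$ a.e. on $\{w>0\}$, for every $\delta>0$.

\section{Maximal partial sums of randomly rotated systems}\label{random}

In this section $\mu$ may be any measure. For a finite sequence
$\Psi=(\psi_1,\dots,\psi_L)$ in $L^2(\mu)$ and $a\in\RR^L$ we put
$$
\|a\|_\Psi:=\Big\|\max_{l\le L}\Big|\sum_{j\le l}a_j\psi_j\Big|\Big\|,
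\qquad\cC(\Psi):=\sup_{|a|\le1}\|a\|_\Psi,
$$
where $|a|$ is the Euclidean norm. The quantity $\cC(\Psi)$ is a norm in
$\Psi$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{C-trivial}
\cC(\Psi)\le\Big(\sum_j\|\psi_j\|^2\Big)^{1/2}.
\end{equation}

We use the Rademacher--Menshov inequality in the following form. If
$\|\sum_{j\in I}u_j\|^2\le\sum_{j\in I}\beta_j$ for every interval
$I\subset\{1,\dots,L\}$, then
\begin{equation}\label{RM}
\Big\|\max_{l\le L}\Big|\sum_{j\le l}u_j\Big|\Big\|
\le(1+\log_2L)\Big(\sum_j\beta_j\Big)^{1/2}.
\end{equation}
It is proved by writing $\{1,\dots,l\}$ as a union of dyadic intervals of
distinct lengths. We also use two standard consequences of Gaussian
concentration \cite{BLM}. If $F_1,\dots,F_K$ are $\sigma$-Lipschitz functions
of a standard Gaussian vector, then
\begin{equation}\label{gauss}
\operatorname{Var}F_k\le\sigma^2,\qquad
\EE\max_kF_k\le\max_k\EE F_k+\sigma\sqrt{2\log K}.
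\end{equation}

Throughout the section, $H_1,\dots,H_m$ are mutually orthogonal subspaces of
$L^2(\mu)$ of dimensions $b_1,\dots,b_m$, and for some $q\ge1$
\begin{equation}\label{dims}
b:=\min_ib_i\ge2,\qquad N:=\sum_ib_i\le b^q .
\end{equation}
A \emph{Gaussian element} of $H_i$ is a random function $b_i^{-1/2}g$, where
$g$ is a standard Gaussian vector in $H_i$. Its mean square norm is $1$.

\subsection{The maximal inequality in the sparse case}

\begin{prop}\label{p:sparse}
Let $\Psi=(\psi_1,\dots,\psi_L)$, where the $\psi_j$ are independent and
$\psi_j$ is a Gaussian element of $H_{i(j)}$. Suppose that each $i$ occurs at
most $4b^{-1/2}b_i$ times among the $i(j)$. Then $\EE\,\cC(\Psi)\le c(q)$.
\end{prop}

\begin{proof}
Fix $a\in\RR^L$. At each point the partial sums form a martingale, so Doob's
inequality gives
\begin{equation}\label{doob}
\EE\|a\|_\Psi\le2|a| .
\end{equation}
Write $\psi_j=b_{i(j)}^{-1/2}g_j$. For arbitrary $h_j\in H_{i(j)}$ and any
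interval $I$, orthogonality and the Cauchy--Schwarz inequality yield
$$
\Big\|\sum_{j\in I}a_jb_{i(j)}^{-1/2}h_j\Big\|^2
=\sum_i\frac1{b_i}\Big\|\sum_{j\in I,\ i(j)=i}a_jh_j\Big\|^2
\le4b^{-1/2}|a|_\infty^2\sum_{j\in I}\|h_j\|^2 .
$$
Hence, by \eqref{RM}, $\|a\|_\Psi$ is a Lipschitz function of
$(g_1,\dots,g_L)$ with constant at most
\begin{equation}\label{lip}
2b^{-1/4}(1+\log_2L)\,|a|_\infty .
\end{equation}

For $\nu\ge1$ let $K_\nu$ be the set of all $a$ with at most $b^{\nu/4}$
nonzero coordinates such that $|a|\le1$ and $|a|_\infty\le b^{-(\nu-1)/8}$.
If $|a|\le1$, the $r$th largest of the numbers $|a_j|$ is at most $r^{-1/2}$.
So the coordinates of $a$ with ranks $b^{(\nu-1)/4}\le r<b^{\nu/4}$ form a
vector in $K_\nu$. Since $L\le4N\le b^{q+2}$, it follows that
\begin{equation}\label{layers}
\cC(\Psi)\le\sum_{1\le\nu\le4q+9}\ \sup_{a\in K_\nu}\|a\|_\Psi .
\end{equation}

Let $s:=\min(L,\lfloor b^{\nu/4}\rfloor)$. The set $K_\nu$ is a union of at
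most $L^s$ symmetric convex bodies of dimension $s$. Each of them contains a
$1/2$-net, for the norm that it defines, with at most $5^s$ points. The
supremum of a seminorm on the body is at most twice its maximum on the net.
From \eqref{gauss}, \eqref{doob} and \eqref{lip} we obtain
\begin{align*}
\EE\sup_{a\in K_\nu}\|a\|_\Psi
&\le4+4b^{-1/4}(1+\log_2L)\,b^{-(\nu-1)/8}\sqrt{2b^{\nu/4}\log(5L)}\\
&\le4+cb^{-1/8}\log^{3/2}(5b^{q+2})\le c(q).
\end{align*}
Together with \eqref{layers} this proves the proposition.
\end{proof}

\subsection{The maximal inequality in the general case}

We now take complete bases of the spaces $H_i$. They are interleaved so that
all the spaces are exhausted at the same relative speed.

\begin{thm}\label{t:random}
Assume \eqref{dims}. For $i=1,\dots,m$ let $\{e_{i,k}\}_{k=1}^{b_i}$ be
independent Haar distributed orthonormal bases of the spaces $H_i$. Let $\Psi$
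be the sequence of all $e_{i,k}$ arranged by increasing $k/b_i$, and by
increasing $i$ in case of ties. Then there is a constant $c_q$, depending only
on $q$, such that
\begin{equation}\label{random-est}
\EE\big(\cC(\Psi)-c_q\big)_+^2\le3/b .
\end{equation}
\end{thm}

\begin{proof}
We first pass to Gaussian vectors, by a device of Marcus and Pisier \cite{MP}.
Let $\psi_{i,k}=b_i^{-1/2}g_{i,k}$, $1\le k\le b_i$, be independent Gaussian
elements of the spaces $H_i$. Arrange them in a sequence $\Psi'$ in the same
order as $\Psi$.

Let $U_iR_i$ be the polar decomposition of the map $\RR^{b_i}\to H_i$ with
columns $\psi_{i,k}$. The isometry $U_i$ is Haar distributed and independent of
$R_i$, so we may take its columns to be the $e_{i,k}$. By invariance,
$\EE R_i=\alpha_iI$ for some $\alpha_i>0$. Since $\EE\tr R_i^2=b_i$ and
$\EE\tr R_i^4=2b_i+1\le3b_i$, H\"older's inequality gives
$\alpha_i\ge3^{-1/2}$. With $U:=(U_1,\dots,U_m)$ we have
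$\EE[\psi_{i,k}\,|\,U]=\alpha_ie_{i,k}$, and Jensen's inequality yields
$$
\cC(\Psi)\le\sqrt3\,\cC\big((\alpha_ie_{i,k})\big)
\le\sqrt3\,\EE[\cC(\Psi')\,|\,U].
$$
By \eqref{C-trivial} and \eqref{gauss},
$\operatorname{Var}\cC(\Psi')\le1/b$. Thus \eqref{random-est} will follow from
\begin{equation}\label{gauss-est}
\EE\,\cC(\Psi')\le c(q).
\end{equation}

Let $T:=\lfloor\sqrt b\rfloor$ and
$$
I_{i,s}:=\{k:(s-1)/T<k/b_i\le s/T\},\qquad1\le s\le T .
$$
Then $\#I_{i,s}\le2b_i/T\le4b^{-1/2}b_i$. The sequence $\Psi'$ is the
concatenation of $\Psi_1,\dots,\Psi_T$, where $\Psi_s$ consists of the
$\psi_{i,k}$ with $k\in I_{i,s}$. Every partial sum is made up of several
complete pieces and an initial part of the next one. Hence
\begin{equation}\label{two-parts}
\cC(\Psi')\le Z+\max_s\cC(\Psi_s),
\end{equation}
where
$$
Z:=\sup_{|a|\le1}\Big\|\max_{t\le T}\Big|\sum_{s\le t}\sum_i
\sum_{k\in I_{i,s}}a_{i,k}\psi_{i,k}\Big|\Big\| .
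$$
Proposition~\ref{p:sparse} applies to each $\Psi_s$. So \eqref{C-trivial} and
\eqref{gauss} give
$$
\EE\max_s\cC(\Psi_s)\le c(q)+b^{-1/2}\sqrt{2\log T}\le c(q).
$$

It remains to estimate $Z$, which we do by a block version of Chevet's
inequality \cite{Ch}. Let $h$ range over the unit ball of $L^2(\mu)$ and $\tau$
over the measurable functions with values in $\{1,\dots,T\}$. Put
$$
u_{i,s}:=(a_{i,k})_{k\in I_{i,s}},\qquad
y_{i,s}:=b_i^{-1/2}\pi_i\big(h\one_{\{\tau\ge s\}}\big),
$$
where $\pi_i$ is the orthogonal projector onto $H_i$. Then
\begin{equation}\label{uy}
\sum_{i,s}|u_{i,s}|^2\le1,\qquad
\sum_{i,s}b_i\|y_{i,s}\|^2\le\sum_s\|h\one_{\{\tau\ge s\}}\|^2\le T .
\end{equation}
By duality, $Z$ is the supremum over $(a,h,\tau)$ of the Gaussian process
$$
\xi:=\sum_{i,s}\sum_{k\in I_{i,s}}a_{i,k}\langle g_{i,k},y_{i,s}\rangle .
$$
We compare it with $\xi'+\xi''$, where
$$
\xi':=\sum_{i,s}\|y_{i,s}\|\langle g'_{i,s},u_{i,s}\rangle,\qquad
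\xi'':=\sum_{i,s}|u_{i,s}|\langle g''_{i,s},y_{i,s}\rangle,
$$
and $g'_{i,s}\in\RR^{I_{i,s}}$, $g''_{i,s}\in H_i$ are independent standard
Gaussian vectors.

For vectors in Euclidean spaces we have
\begin{equation}\label{tensor}
|u\otimes y-\tilde u\otimes\tilde y|^2
\le\big||y|u-|\tilde y|\tilde u\big|^2+\big||u|y-|\tilde u|\tilde y\big|^2 .
\end{equation}
Indeed, let $A:=|u||y|$ and $B:=|\tilde u||\tilde y|$, and let $\alpha,\beta$
be the cosines of the angles between $u,\tilde u$ and between $y,\tilde y$.
The right side of \eqref{tensor} minus the left side equals
$(A-B)^2+2AB(1-\alpha)(1-\beta)\ge0$. Summing \eqref{tensor} over $(i,s)$, we
see that the variance of each increment of $\xi$ is at most that of the
corresponding increment of $\xi'+\xi''$. The Sudakov--Fernique inequality
\cite[Theorem 7.2.11]{Ve} therefore gives
$$
\EE Z\le\EE\sup\xi'+\EE\sup\xi'' .
$$

By \eqref{uy}, $\xi'\le\max_{i,s}(T/b_i)^{1/2}|g'_{i,s}|$. Since
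$\EE|g'_{i,s}|^2\le2b_i/T$ and $mT\le N$, \eqref{gauss} yields
$$
\EE\sup\xi'\le\sqrt2+b^{-1/4}\sqrt{2\log N}\le c(q).
$$
Finally, $\xi''\le\cC(\Psi'')$, where $\Psi''$ is the sequence of the Gaussian
elements $b_i^{-1/2}g''_{i,s}$ arranged by increasing $s$. Each $H_i$
contributes only $T\le b^{-1/2}b_i$ terms to $\Psi''$. Hence
$\EE\sup\xi''\le c(q)$ by Proposition~\ref{p:sparse}. In view of
\eqref{two-parts}, this proves \eqref{gauss-est} and the theorem.
\end{proof}

\section{Convergence systems of orthogonal polynomials in $L^2(\mu)$}
\label{systems}

We first describe the enumeration. Given $0<\ve\le1$, let
$J:=\lceil1/\ve\rceil$ and divide the positive integers into the bands
$$
B_j:=\{n:2^{(j-1)/J}<n\le2^{j/J}\},\qquad j=0,1,\dots,
$$
some of which may be empty. The \emph{$\ve$-enumeration} starts with the pair
$(0,1)$ and then runs through the bands in turn. Within a band, the pairs
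$(n,k)$ are arranged by increasing $k/r_n$, and by increasing $n$ in case of
ties. Since $2^{1/J}\le1+\ve$, condition \eqref{graded} holds.

\begin{thm}\label{t:main}
Let $d\ge2$ and let $\mu$ be as in \eqref{def.mu}. Almost every choice of
orthonormal bases $\{P_{n,k}\}$ of the spaces $\cV_n$ has the following
property. For every $0<\ve\le1$ and every $f\in L^2(\mu)$, the series
\eqref{expansion} in the $\ve$-enumeration converges to $f(x)$ for almost every
$x$ with $w(x)>0$.
\end{thm}

\begin{proof}
There are only countably many values of $J$, so we may fix one. Let $\Psi_j$ be
the sequence of the $P_{n,k}$ with $n\in B_j$, in the given order.

Suppose that $B_j$ is nonempty and let $n$ be its least element. Then
$B_j\subset[n,2n)$. The dimensions $r_n$ increase, and $r_n\ge n+1$ because
$d\ge2$. Also $r_{2n}\le r_n^2$, since products of two elements of $\cV_n$ span
$\Pi_{2n}$ modulo $\Pi_{2n-1}$. Hence
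$$
\sum_{l\in B_j}r_l\le nr_{2n}\le r_n^3,
$$
and the spaces $\cV_l$, $l\in B_j$, satisfy \eqref{dims} with $q=3$ and
$b=r_n>2^{(j-1)/J}$. Theorem~\ref{t:random} shows that
$\cC(\Psi_j)>c_3+1$ with probability at most $3\cdot2^{-(j-1)/J}$. By the
Borel--Cantelli lemma, almost surely
$$
C^*:=\sup_j\cC(\Psi_j)<\infty .
$$

Fix bases with this property and let $f\in L^2(\mu)$. Put
$f_j:=\sum_{n\in B_j}\proj_nf$, and let $f_j^*$ be the maximum of the moduli of
the partial sums of the expansion of $f_j$ in $\Psi_j$. Then
\begin{equation}\label{band-sum}
\sum_j\|f_j^*\|^2\le(C^*)^2\sum_j\|f_j\|^2\le(C^*)^2\|f\|^2,
\end{equation}
so $f_j^*\to0$ $\mu$-a.e. A partial sum of \eqref{expansion} which ends in a
band $B_l$ with $iJ<l\le(i+1)J$ differs from $S_{2^i}f$ by at most
$f^*_{iJ+1}+\dots+f^*_{iJ+J}$. The result now follows from
Theorem~\ref{t:dyadic}.
\end{proof}

For the classical measures the convergence comes with a maximal inequality.
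These are the surface measure on $\Sph^d$ and the measures with Jacobi weights
\begin{equation}\label{classical}
(1-|x|^2)^{\kappa}\qquad\mbox{and}\qquad
(1-x_1-\dots-x_d)^{\kappa_0}x_1^{\kappa_1}\cdots x_d^{\kappa_d}
\end{equation}
on the unit ball and on the standard simplex, where
$\kappa,\kappa_0,\dots,\kappa_d>-1$.

\begin{thm}\label{t:max}
Let $d\ge2$ and $0<\ve\le1$, and let $\mu$ be a classical measure. There are
orthonormal bases of the spaces $\cV_n$ such that the supremum $S^*f$ of the
moduli of the partial sums of \eqref{expansion} in the $\ve$-enumeration
satisfies
$$
\|S^*f\|\le c\log(2/\ve)\|f\|,\qquad f\in L^2(\mu).
$$
The constant $c$ is absolute.
\end{thm}

\begin{proof}
By \eqref{random-est} we can choose the bases in each band so that
$C^*\le c_3+2$. In the notation of the previous proof,
$$
S^*f\le|S_0f|+\sup_{i\ge0}|S_{2^i}f|
+\Big(\sum_{i\ge0}\max_{l\le J}|f_{iJ+1}+\dots+f_{iJ+l}|^2\Big)^{1/2}
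+\Big(\sum_j(f_j^*)^2\Big)^{1/2}.
$$
By \eqref{RM} and \eqref{band-sum}, the norms of the last two terms are at most
$(1+\log_2J)\|f\|$ and $C^*\|f\|$.

To bound the second term, put $\lambda_n:=n(n+\sigma)$, where $\sigma=d-1$ on
the sphere, $\sigma=d+2\kappa$ on the ball, and
$\sigma=d+\kappa_0+\dots+\kappa_d$ on the simplex. The operators
$W_t:=\sum_ne^{-t\lambda_n}\proj_n$ form a symmetric Markov semigroup. On the
sphere this is the heat semigroup; for the weights \eqref{classical} see
\cite{KPX}. Stein's maximal theorem \cite[Chapter III]{St} gives
$\|\sup_t|W_tf|\|\le c\|f\|$ with an absolute constant.

Let $t_i:=1/\lambda_{2^i}$. Since $\lambda_n/n$ is positive and increasing for
$n\ge1$,
$$
\sum_{i\ge0}\big|\one_{\{n\le2^i\}}-e^{-t_i\lambda_n}\big|^2
\le\sum_{2^i\ge n}(n/2^i)^2+\sum_{2^i<n}e^{-2n/2^i}\le c .
$$
Thus $\sum_i\|S_{2^i}f-W_{t_i}f\|^2\le c\|f\|^2$. Consequently
$\|\sup_i|S_{2^i}f|\|\le c\|f\|$, and the theorem follows.
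\end{proof}

\section{Sharpness of the factor $1+\ve$}\label{sharp}

Our last theorem shows that in Theorem~\ref{t:main} the constant $\ve$ cannot
be replaced by a sequence tending to zero, however slowly.

\begin{thm}\label{t:sharp}
Let $d\ge2$ and $0\le\ve_n\to0$. There is a continuous function $v$ on
$[-1,1]^d$ with $1/2\le v\le2$ such that the following holds for
$d\mu=v(x)\prod_i(1-x_i^2)^{-1/2}dx$. Take any orthonormal bases of the spaces
$\cV_n$, and any enumeration in which $n\le(1+\ve_{n'})n'$ whenever $(n,k)$
precedes $(n',k')$. Then for some $f\in L^2(\mu)$ the partial sums of
\eqref{expansion} are unbounded on a set of positive measure.
\end{thm}

\begin{proof}
In this proof functions may be complex valued, and norms and measures are taken
with respect to normalized Lebesgue measure on a torus. We start with an
example on $\TT^2$, where $Q_m$ denotes the Fourier projector onto the
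frequencies in $[-m,m]^2$. As in Fefferman's example \cite{F2}, the frequency
in one variable is made to record the position in the other.

\begin{lem}\label{l:torus}
For every sufficiently small $\eta>0$ there is an integer $A$ with the
following property. For every $\delta>0$ there are an integer $n$ and bounded
functions $u,f,g_1,\dots,g_A$ on $\TT^2$ such that $u$ is real,
$|u-1|\le2\eta$, $|f|=1$, $\max_k|g_k|\ge1/\eta-1$ on a set of measure $1/2$,
and
\begin{equation}\label{torus}
\sum_{k=1}^A\Big(\|g_k-Q_{n+k}g_k\|+\|Q_{n+k}(u(f-g_k))\|\Big)<\delta .
\end{equation}
\end{lem}

\begin{proof}
Put $\beta:=-\frac1{2\pi}\log(1-\eta^2)$,
$A:=\lceil e^{\pi/(2\beta)}\rceil$, and $\tau_k:=2\pi k/A$. Let $\chi_k$ be the
indicator of $[0,\tau_k)\subset\TT$. Its conjugate function is
$$
\tilde\chi_k(y)=\frac1\pi\log\Big|\frac{\sin(y/2)}{\sin((y-\tau_k)/2)}\Big| .
$$
The function $O_k:=\exp(-\pi\beta(\chi_k+i\tilde\chi_k))$ and its reciprocal
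belong to $H^\infty$. Moreover $|O_k|^2=1-\eta^2\chi_k$, and the mean value
$o_k$ of $O_k$ lies in $[\sqrt{1-\eta^2},1]$. Define
$$
W_k:=\frac{1-\eta^2}{o_k\overline{O_k}},\qquad
V_k:=(1-\eta^2\chi_k)W_k-(1-\eta^2)=(1-\eta^2)\Big(\frac{O_k}{o_k}-1\Big).
$$
Then $1-\eta^2\le|W_k|\le1$. All frequencies of $W_k$ are nonpositive, and all
frequencies of $V_k$ are positive.

For $y\in[\pi/2,3\pi/2]$ choose $k$ with $2\pi/A\le y-\tau_k<4\pi/A$. Then
$$
\arg W_k(y)=-\pi\beta\tilde\chi_k(y)=-\beta(\log A+O(1))=-\pi/2+O(\eta^2).
$$
Hence, for small $\eta$,
\begin{equation}\label{W-large}
\max_k|1-W_k(y)|\ge1,\qquad\pi/2\le y\le3\pi/2 .
\end{equation}

Let $(s,t)$ be the variables on $\TT^2$, and evaluate $\chi_k,W_k,V_k$ at
$y=2At \pmod{2\pi}$. Put $\gamma:=e^{int}$, and $f:=e^{i(n+j)s}$ when
$y\in[\tau_{j-1},\tau_j)$, $1\le j\le A$. Set
$$
u:=1+\eta(f\bar\gamma+\bar f\gamma),\qquad
g_k:=f\chi_kW_k+\eta^{-1}\gamma(1-W_k).
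$$
The lower bound for $\max_k|g_k|$ follows from \eqref{W-large}.

We show that the sum in \eqref{torus} tends to zero as $n\to\infty$. The first
term of $g_k$ is $e^{ins}$ times a function which is independent of $n$ and has
$s$-frequencies in $[1,k]$. The second is $e^{int}$ times a function of $t$
which is independent of $n$ and has nonpositive frequencies. So
$\|g_k-Q_{n+k}g_k\|\to0$. Multiplying out, we get
$$
u(f-g_k)=f(1-\chi_k)W_k+\eta^{-1}\gamma V_k
+\eta f^2\bar\gamma(1-\chi_kW_k)-\bar f\gamma^2(1-W_k).
$$
Let $n\ge A$. The $s$-frequencies of the first and third terms exceed $n+k$,
and so do the $t$-frequencies of the second. Thus $Q_{n+k}$ annihilates these
three terms. The fourth is $e^{-ins}e^{2int}$ times a function independent of
$n$, so its image under $Q_{n+k}$ tends to zero.
\end{proof}

The substitution $x_i=\cos\theta_i$ identifies functions on the cube with
functions on $\TT^d$ which are even in each variable; we call them simply even.
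After normalization $\mu$ becomes $v\,d\theta$. The space $\Pi_m$ becomes the
even part of the range of the Fourier projector $D_m$ onto the frequencies of
$\ell^1$ norm at most $m$. Put
$$
m^+:=\max_{l\le m}\lfloor(1+\ve_l)l\rfloor,
$$
so that $m^+/m\to1$. We say that a positive bounded even function $v$ is
\emph{$K$-bad} if there are integers $m_1,\dots,m_A$ and bounded even functions
$F,G_1,\dots,G_A$ such that $|F|\le1$, $\max_k|G_k|\ge K$ on a set of measure
$1/2$, and
\begin{equation}\label{bad}
\sum_{k=1}^A\Big(\|G_k-D_{m_k}G_k\|+\|D_{m_k^+}(v(F-G_k))\|\Big)<1 .
\end{equation}
This property is stable under perturbations of $v$ which are small in $L^2$.

\begin{lem}\label{l:bad}
Let $v_0$ be positive, even and continuous, and let $\eta>0$ be sufficiently
small. Then there is a continuous $(1/\eta-1)$-bad function $v$ with
$|v/v_0-1|\le2\eta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:torus} with $\delta:=2^{-d}/(1+\|v_0\|_\infty)$. For an even
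integer $M>0$ put $\Lambda(\theta):=M(\theta_1+\theta_2,\theta_1-\theta_2)$.
The map $\Lambda:\TT^d\to\TT^2$ preserves measure and is $\pi$-periodic in each
variable. Composition with $\Lambda$ takes the frequency $(l,l')$ to a
frequency of $\ell^1$ norm $2M\max(|l|,|l'|)$. Let $m_k:=2M(n+k)+M$. For large
$M$ we have $m_k^+\le m_k+M/2$.

We claim that for bounded $\varphi$ on $\TT^d$ and bounded $g$ on $\TT^2$,
\begin{equation}\label{transfer}
\begin{split}
\limsup_{M\to\infty}\|(I-D_{m_k})(\varphi\cdot g\circ\Lambda)\|
&\le\|\varphi\|_\infty\|g-Q_{n+k}g\|,\\
\limsup_{M\to\infty}\|D_{m_k^+}(\varphi\cdot g\circ\Lambda)\|
&\le\|\varphi\|_\infty\|Q_{n+k}g\| .
\end{split}
\end{equation}
Indeed, $g':=Q_{n+k}g$ and $g'':=g-g'$ are bounded, and
$\varphi_M:=D_{M/4}\varphi\to\varphi$ in $L^2$. The frequencies of
$\varphi_M\cdot g'\circ\Lambda$ have norm at most $m_k$, while those of
$\varphi_M\cdot g''\circ\Lambda$ have norm at least $m_k+3M/4>m_k^+$. Both
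inequalities follow.

Let $\Omega:=(0,\pi)^d$, and let $\cE G$ be the sum of the $2^d$ reflections of
$\one_\Omega G$. Put
$$
F:=\cE(f\circ\Lambda),\qquad G_k:=\cE(g_k\circ\Lambda),\qquad
v_1:=v_0\,\cE(u\circ\Lambda).
$$
By periodicity, $\max_k|G_k|\ge1/\eta-1$ on a set of measure $1/2$. The
projectors $D_m$ commute with the reflections. Hence \eqref{torus} and
\eqref{transfer}, with $\varphi=\one_\Omega$ and $\varphi=\one_\Omega v_0$,
give \eqref{bad} for $v_1$ when $M$ is large. To obtain $v$, replace the factor
$\cE(u\circ\Lambda)$ in $v_1$ by one of its Fej\'er means of high order.
\end{proof}

We can now complete the proof of Theorem~\ref{t:sharp}. Starting with the
constant $1$, apply Lemma~\ref{l:bad} repeatedly with parameters $\eta_j\to0$.
If each $\eta_j$ is small enough in terms of the previous steps, the resulting
functions converge uniformly to a continuous $v$ with $1/2\le v\le2$ which is
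$K$-bad for every $K$.

Take bases and an enumeration as in the theorem, and let $S^*$ be the
corresponding maximal operator. Fix $K$, and take $F,G_k,m_k$ as in
\eqref{bad}. Let $R_k$ be the partial sum operator which ends with the last
polynomial of degree at most $m_k$. It is an orthogonal projector in $L^2(\mu)$
whose range lies between $\Pi_{m_k}$ and $\Pi_{m_k^+}$. Since $1/2\le v\le2$,
it follows that
$$
\|G_k-R_kG_k\|\le2\|G_k-D_{m_k}G_k\|,\qquad
\|R_k(F-G_k)\|\le2\|D_{m_k^+}(v(F-G_k))\| .
$$
By \eqref{bad}, $\sum_k\|R_kF-G_k\|\le2$. So $\max_k|R_kF-G_k|\le4$ outside a
set of measure at most $1/4$. Thus $|F|\le1$, while $S^*F\ge K-4$ on a set of
measure at least $1/4$.

Since $K$ is arbitrary, $S^*$ is not continuous in measure at the origin of
$L^2(\mu)$. By Banach's continuity principle there is an $f\in L^2(\mu)$ with
$S^*f=\infty$ on a set of positive measure. The real or the imaginary part of
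$f$ has the same property.
\end{proof}

\end{document}
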